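\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Li}{L_2^{\uparrow}}
\newcommand{\St}{\mathcal{S}^{\uparrow}}

\begin{document}

\title[CFWD: sharp existence and generic uniqueness]{Coalescing-fragmentating Wasserstein dynamics:\\ sharp existence condition and generic uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

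\begin{abstract}
We study the equation $dX_t=\pr_{X_t}dW_t+(\xi-\pr_{X_t}\xi)dt$, $X_0=g$, which describes an infinite system of sticky-reflected particles with masses. We show that it has a weak solution if and only if $\int_0^1\sqrt{u(1-u)}\,(dg+d\xi)<\infty$. For bounded $g$ and $\xi$, every solution is a family of continuous semimartingales, without the H\"older assumptions needed so far. For every admissible potential $\xi$ we prove uniqueness in law when $g$ is a step function, when the jumps of a pure jump function $g$ decay fast enough, and when $g$ is generic in the sense of Baire. This proves Konarovskyi's uniqueness conjecture for a residual set of initial conditions.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{K23}, Konarovskyi constructed a system of ordered diffusion particles on the real line which carry mass, stick together when they meet, and are pushed apart by an interaction potential. It is called the \emph{coalescing-fragmentating Wasserstein dynamics} (CFWD). A reversible version was obtained from a Dirichlet form by Konarovskyi and von Renesse~\cite{KR24}. For a constant potential the system reduces to the modified massive Arratia flow~\cite{K17,KR19}. The construction in~\cite{K23} leaves three points open.
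\begin{itemize}
\item Trajectories of individual particles are obtained only if the initial condition and the potential are piecewise H\"older continuous of order greater than $\frac12$. This assumption was expected to be removable.
\item The underlying equation in $L_2$ is solved for initial conditions in $L_{2+\delta}$ and bounded potentials. The exact range of solvability is not determined.
\item Uniqueness in law is conjectured but not proved. As a result, the particle model is not identified with the reversible one.
\end{itemize}
To our knowledge, these are still the best results for a general potential. Uniqueness is listed as open in~\cite{K21} and, even for a constant potential, in~\cite{KM,M20}. The cases of uniqueness known to us are finite-dimensional: finitely many coalescing particles, and two particles whose distance is a sticky Brownian motion~\cite{EP14}.

The present paper settles the first two points. It also proves the conjecture for every potential for which solutions exist, and for a class of initial conditions that contains all finite configurations and is residual. We do not prove it for every initial condition (see Remark~\ref{rem_open}).

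\subsection{Description of the model and formulation of the main results}

Particles are labelled by $u\in[0,1]$, and $X(u,t)$ is the position of particle $u$ at time $t$. Its cluster is $I(u,t)=\{v:X(v,t)=X(u,t)\}$, and its mass $m(u,t)$ is the length of $I(u,t)$. Given non-decreasing functions $g$ (the initial condition) and $\xi$ (the potential), the model is specified in~\cite{K23} by four properties:
\begin{enumerate}
\item[$(R1)$] $X(\cdot,0)=g$;
\item[$(R2)$] $X(\cdot,t)$ is non-decreasing for every $t$;
\item[$(R3)$] in the natural filtration of $X$, the process
\[
M(u,t)=X(u,t)-g(u)-\int_0^t\Big(\xi(u)-\frac1{m(u,s)}\int_{I(u,s)}\xi(v)dv\Big)ds
\]
is a continuous local martingale for each $u$, and a square-integrable martingale if $0<u<1$;
\item[$(R4)$] $[M(u,\cdot),M(v,\cdot)]_t=\int_0^t\I_{\{X(u,s)=X(v,s)\}}\,m(u,s)^{-1}ds$ for all $u,v$.
\end{enumerate}
As in~\cite{K23}, elements of the Skorohod space $D([0,1],E)$ are taken to be continuous at~$1$. Our first result removes the H\"older assumption from~\cite[Theorem~1.1]{K23}.

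\begin{theorem}\label{thm_particles}
For all non-decreasing $g,\xi\in D([0,1],\R)$ there is a random element of $D([0,1],C[0,\infty))$ satisfying $(R1)$--$(R4)$. Moreover, every weak solution to equation~\eqref{sde} below with these data has such a version.
\end{theorem}

Let $L_p^\uparrow$ be the cone of non-decreasing functions in $L_p=L_p[0,1]$. Let $\pr_x$ be the orthogonal projection in $L_2$ onto the $\sigma(x)$-measurable functions, and let $W$ be a cylindrical Wiener process. The process $X_t=X(\cdot,t)$ in $\Li$ is governed by
\begin{equation}\label{sde}
dX_t=\pr_{X_t}dW_t+(\xi-\pr_{X_t}\xi)dt,\qquad X_0=g.
\end{equation}
For $x\in\Li$ let $\rho_x$ be the Stieltjes measure of $x$ on $(0,1)$, and put
\[
w(q)=\sqrt{q(1-q)},\qquad r_x(dq)=w(q)\rho_x(dq),\qquad \|x\|_*=r_x((0,1)).
\]
We write $\St$ for the set of non-decreasing step functions with finitely many jumps. For $x\in\St$, $J(x)$ is the set of jump points and $n(x)=|J(x)|$. We set $n(x)=\infty$ for $x\notin\St$. Thus $n(X_t)+1$ is the number of clusters.

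\begin{theorem}\label{thm_existence}
Let $g,\xi\in\Li$. Equation~\eqref{sde} has a weak solution if and only if $\|g\|_*+\|\xi\|_*<\infty$. In this case every weak solution satisfies
\begin{equation}\label{exp_moment}
\E(1+z)^{n(X_t)}\le\exp\Big\{z\Big(\frac{\|g\|_*}{\sqrt t}+2\sqrt t\,\|\xi\|_*\Big)\Big\},\qquad t,z>0.
\end{equation}
\end{theorem}

The condition $\|g\|_*<\infty$ is equivalent to $\int_0^1|g|/w\,du<\infty$, that is, to $g$ belonging to the Lorentz space $L_{2,1}$. For example, let $g_a(u)=-u^{-1/2}(4-\log u)^{-a}$. Then $g_1\in\Li$, but no solution starts from $g_1$. The function $g_2$ is admissible although it lies in no $L_{2+\delta}$. Estimate~\eqref{exp_moment} holds at each fixed time, whereas for $\xi\notin\St$ there is a dense random set of times with infinitely many clusters~\cite{K21}.

\begin{theorem}\label{thm_uniqueness}
Let $\xi\in\Li$ and $\|\xi\|_*<\infty$. Let $\mathcal U_\xi$ be the set of $g$ for which~\eqref{sde} has a weak solution that is unique in law.
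\begin{enumerate}
\item[(i)] $\mathcal U_\xi$ contains $\St$. More generally, it contains every $g\in\Li$ such that, for some $\theta<\frac12$,
\begin{equation}\label{decay}
\inf_{|S|\le k}r_g\big((0,1)\setminus S\big)=O(\theta^k),\qquad k\to\infty.
\end{equation}
\item[(ii)] $\mathcal U_\xi$ contains a dense $G_\delta$ subset of $L_p^\uparrow$ for each $p\in(2,\infty)$. It also contains a dense $G_\delta$ subset of the space of continuous non-decreasing functions on $[0,1]$ with the uniform metric.
\item[(iii)] Every weak solution, whatever its initial condition, is a Markov process for $t>0$. Its transition function on $\St$ depends only on $\xi$.
\end{enumerate}
\end{theorem}

For instance, if $(q_k)$ enumerates the rationals in $(0,1)$, the strictly increasing function $\sum_k3^{-k}\I_{[q_k,1]}$ satisfies~\eqref{decay}.

Suppose that $\xi$ is constant near $0$ and near $1$. In this case the reversible CFWD is known to be a weak solution to~\eqref{sde} for almost every initial point with respect to its reversible measure, and this measure is carried by $\St$ \cite[Section~4.1, Proposition~4.5]{K23}. Theorem~\ref{thm_uniqueness}~(i) therefore gives the following answer to the identification question.

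\begin{corollary}
Let $\xi\in\Li$ be constant near $0$ and near $1$. For almost every initial point with respect to the reversible measure, the reversible CFWD of~\cite{KR24} and the particle model of~\cite{K23} have the same law.
\end{corollary}

\begin{remark}\label{rem_open}
Our results do not decide uniqueness for a prescribed diffuse initial condition such as $g(u)=u$. By part~(iii), two solutions could differ only through their entrance laws at time $0$.
\end{remark}

We now describe the method and its origins. We work with the measure of gaps $\rho_{X_t}$. Gaps in disjoint sets have non-positive covariation. This was observed for adjacent intervals in~\cite[Lemmas~2.4 and~2.6]{K23}. We extend it to Borel sets and apply it to products of arbitrarily many gaps, which gives~\eqref{exp_moment}. Theorem~\ref{thm_particles} follows from a Chentsov-type chaining argument (cf.~\cite[Section~10]{B99}) carried out in the scale of $\rho_g+\rho_\xi$. For $\xi=0$, a version that is c\`adl\`ag on $(0,1)$ was obtained earlier in~\cite[Theorem~6.4]{K17}. To pass to the limit in~\eqref{sde} we use the identification argument of~\cite[Theorem~4.7]{K23}.

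For uniqueness we follow the resolvent perturbation scheme of Stroock and Varadhan~\cite{SV}, with the purely coalescing system as the unperturbed process. The drift in~\eqref{sde} is normal to the face of the cone $\Li$ on which $X_t$ lies, so the perturbation is a normal derivative. The main new estimate is Proposition~\ref{prop_key}. It bounds this derivative by induction on the number of clusters, losing only a factor $2$ at each step, whatever the masses. The exponential moments in~\eqref{exp_moment} absorb this loss. The passage from a dense set to a residual set is a category argument that goes back to Orlicz~\cite{O32}.

\subsection{Preliminaries and notation}

The norm and inner product of $L_2$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Elements of $\Li$ are taken right-continuous on $(0,1)$. Complements of sets of labels are taken in $(0,1)$. For a measure $\rho$ we write $\rho(\varphi)=\int\varphi\,d\rho$ and $\rho(q)=\rho(\{q\})$. Probability spaces are complete.

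For a finite set $S\subset(0,1)$, let $H_S$ be the space of functions that are constant on each of the intervals into which $S$ divides $(0,1)$. Let $\pi_S$ be the orthogonal projection onto $H_S$. Put $K_S=H_S\cap\Li$ and $K_S^\circ=\{x\in\St:J(x)=S\}$, so that $K_S^\circ$ is the interior of $K_S$ in $H_S$. For $x\in\St$ we have $\pr_x=\pi_{J(x)}$. The function $n$ is lower semi-continuous on $\Li$.

\begin{definition}[{\cite[Definition~1.7 and Remark~1.8]{K23}}]
A \emph{weak solution} to~\eqref{sde} is a continuous $\Li$-valued process $X$ with $X_0=g$ and $\E\|X_t\|^2<\infty$ for all $t$, such that
\[
M_t=X_t-g-\int_0^t(\xi-\pr_{X_s}\xi)ds
\]
has the following property. For each $h\in L_2$, $(M_t,h)$ is a martingale in the natural filtration $(\F_t)$ of $X$, with quadratic variation $\int_0^t\|\pr_{X_s}h\|^2ds$.
\end{definition}

We use three results from~\cite{K23}.
\begin{enumerate}
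\item[(K1)] For $x\in\Li$, the projection $\pr_x$ maps $\Li$ into $\Li$, and its squared Hilbert--Schmidt norm is $n(x)+1$. The map $x\mapsto\|\pr_xh\|$ is lower semi-continuous on $\Li$ for each $h\in L_2$ (Lemmas~A.4, A.6, A.7).
\item[(K2)] A weak solution exists if $g$ and $\xi$ are bounded (Theorem~1.3~(i)).
\item[(K3)] For bounded $g$ and $\xi$, a version in $D([0,1],C[0,\infty))$ of a weak solution satisfies $(R1)$--$(R4)$ (Theorem~1.3~(ii)).
\end{enumerate}
By (K1), every weak solution satisfies
\begin{equation}\label{trace}
\E\int_0^t(n(X_s)+1)ds=\E\|M_t\|^2<\infty .
\end{equation}
In particular, almost surely $X_s\in\St$ for almost every $s$.

\subsection{Organisation of paper}

Section~\ref{sec_apriori} contains estimates valid for every weak solution, and Section~\ref{sec_tight} a compactness result. Theorems~\ref{thm_existence} and~\ref{thm_particles} are proved in Section~\ref{sec_constr}, and Theorem~\ref{thm_uniqueness} in Section~\ref{sec_uniq}. The appendix contains two elementary lemmas, on the projections $\pi_S$ and on boundary regularity.

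\section{A priori estimates for CFWD}\label{sec_apriori}

In this section $g,\xi\in\Li$ and $X$ is any weak solution to~\eqref{sde}. We set
\[
\rho_t=\rho_{X_t},\qquad r_t=r_{X_t},\qquad \gamma_t=\rho_{\pr_{X_t}\xi},\qquad \kappa_t=\rho_g+t\rho_\xi .
\]
By (K1), $\gamma_t$ is a non-negative measure.

\subsection{Gaps as semimartingales}

Functions on $(0,1)$ are extended by zero at $0$ and $1$. For $x\in\St$ with jump points $q_1<\dots<q_k$, and with $q_0=0$, $q_{k+1}=1$, put
\[
\Gamma_x(\varphi,\psi)=\sum_{i=0}^k\frac{(\varphi(q_{i+1})-\varphi(q_i))(\psi(q_{i+1})-\psi(q_i))}{q_{i+1}-q_i}.
\]
Expanding the products gives
\begin{equation}\label{neg}
\Gamma_x(\varphi,\psi)\le0\qquad\text{if }\varphi,\psi\ge0\text{ and }\varphi\psi=0.
\end{equation}
The Cauchy--Schwarz inequality, applied on each side of $q$, gives
\begin{equation}\label{speed}
\Gamma_x(\varphi,\varphi)\ge\varphi(q)^2\Big(\frac1q+\frac1{1-q}\Big)=\frac{\varphi(q)^2}{w(q)^2},\qquad q\in J(x).
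\end{equation}

\begin{lemma}\label{lem_gaps}
Let $\varphi,\psi$ be Borel functions on $(0,1)$.
\begin{enumerate}
\item[(a)] If $\varphi\ge0$, then $\E\rho_t(\varphi)+\E\int_0^t\gamma_s(\varphi)ds=\kappa_t(\varphi)$.
\item[(b)] If $\varphi\ge0$, then $\p\{\sup_{t\le T}\rho_t(\varphi)>c\}\le\kappa_T(\varphi)/c$ for all $T,c>0$.
\item[(c)] If $\varphi,\psi\in L_1(\kappa_1)$, then $t\mapsto\rho_t(\varphi)$ is almost surely continuous, and
\[
\rho_t(\varphi)=\kappa_t(\varphi)-\int_0^t\gamma_s(\varphi)ds+M_t(\varphi),\qquad
[M(\varphi),M(\psi)]_t=\int_0^t\Gamma_{X_s}(\varphi,\psi)ds,
\]
where $M(\varphi)$ is a continuous martingale.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\varphi,\psi$ be Lipschitz with compact support in $(0,1)$. Then $\rho_x(\varphi)=-(x,\varphi')$, and $(\pr_x\varphi',\pr_x\psi')=\Gamma_x(\varphi,\psi)$ for $x\in\St$. So (c) holds with $M(\varphi)=-(M,\varphi')$. Taking expectations gives (a) as an identity between Radon measures.

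If also $\varphi\ge0$, then $\rho_t(\varphi)+(T-t)\rho_\xi(\varphi)$ is a non-negative supermartingale on $[0,T]$, which gives (b). Inequality (b) extends to lower semi-continuous $\varphi\ge0$ by increasing limits. It extends to Borel $\varphi\ge0$ because such a function has lower semi-continuous majorants with almost the same $\kappa_T$-integral.

For $\varphi\in L_1(\kappa_1)$, choose compactly supported Lipschitz functions $\varphi_k$ with $\sum_k\kappa_1(|\varphi_k-\varphi|)<\infty$. By (b), $\rho_t(\varphi_k)\to\rho_t(\varphi)$ locally uniformly in probability. By (a), the drift terms converge in the same sense, and $M_t(\varphi_k)\to M_t(\varphi)$ in $L_1(\p)$. Hence $\rho_t(\varphi)$ is continuous, $M(\varphi)$ is a continuous martingale, and $[M(\varphi_k)-M(\varphi)]_T\to0$ in probability.

Applying (b) to $\sum_k|\varphi_k-\varphi|$ shows that, almost surely, $\varphi_k\to\varphi$ at every jump point of every $X_t$. By Fatou's lemma,
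\[
\int_0^T\Gamma_{X_s}(\varphi_k-\varphi,\varphi_k-\varphi)ds\le\varliminf_{l\to\infty}[M(\varphi_k)-M(\varphi_l)]_T .
\]
The right-hand side tends to zero in probability as $k\to\infty$. So the formula for the covariation passes to the limit.
\end{proof}

In particular, $\rho_t(\varphi)-t\rho_\xi(\varphi)$ is a continuous supermartingale for every non-negative $\varphi\in L_1(\kappa_1)$.

\begin{lemma}\label{lem_two}
Put $Z(B)=\sup_{t\le T}\rho_t(B)$. For disjoint Borel sets $B_1,B_2$ of finite $\kappa_T$-measure and $c>0$,
\[
\p\{Z(B_1)>c,\ Z(B_2)>c\}\le\kappa_T(B_1)\kappa_T(B_2)/c^2 .
\]
\end{lemma}

\begin{proof}
Stop each of the non-negative supermartingales $\rho_t(B_i)+(T-t)\rho_\xi(B_i)$ at the first time when it is at least $c$. By~\eqref{neg} and It\^o's formula, the product of the two stopped processes is a non-negative supermartingale. It starts at $\kappa_T(B_1)\kappa_T(B_2)$, and on the event in question it is at least $c^2$ at time $T$.
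\end{proof}

\begin{lemma}\label{lem_necessary}
$\|g\|_*+\|\xi\|_*<\infty$.
\end{lemma}

\begin{proof}
By~\eqref{trace} there is $t>0$ with $\E n(X_t)<\infty$. Lemma~\ref{lem_gaps}~(a) with $\varphi=w$ and Lemma~\ref{lem_proj}~(ii) give
\[
\|g\|_*+t\|\xi\|_*=\E\|X_t\|_*+\E\int_0^t\|\pr_{X_s}\xi\|_*ds
\le\E\big[\sqrt{n(X_t)}\,\|X_t\|\big]+\|\xi\|\,\E\int_0^t\sqrt{n(X_s)}\,ds .
\]
The right-hand side is finite by the Cauchy--Schwarz inequality and~\eqref{trace}.
\end{proof}

\subsection{Estimation of the number of clusters}

For a finite set $S\subset(0,1)$, put $n_t^S=|J(X_t)\setminus S|$ if $X_t\in\St$, and $n_t^S=\infty$ otherwise.

\begin{proposition}\label{prop_number}
Let $\beta_t=r_g(S^c)/\sqrt t+2\sqrt t\,\|\xi\|_*$. For all $t,z>0$,
\begin{align}
\E(1+z)^{n_t^S}&\le e^{z\beta_t},\label{N1}\\
\E\big[r_t(S^c)(1+z)^{n_t^S-1}\big]&\le\big(r_g(S^c)+t\|\xi\|_*\big)e^{z\beta_t}.\label{N2}
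\end{align}
In particular, $\E n_t^S\le\beta_t$.
\end{proposition}

\begin{proof}
Let $\phi(s,y)=\sqrt{2/\pi}\int_0^{y/\sqrt s}e^{-v^2/2}dv$. For $s>0$ and $y\ge0$,
\[
\partial_s\phi=\tfrac12\partial_y^2\phi\le0,\qquad \partial_y^2\phi(s,0)=0,\qquad 0\le\partial_y\phi\le s^{-1/2},\qquad \phi\le y/\sqrt s .
\]
Fix $T>0$ and a finite Borel partition $(B_i)$ of $S^c$, and put $y_i(t)=r_t(B_i)$. By Lemma~\ref{lem_gaps}~(c), the drift of $y_i$ is at most $r_\xi(B_i)$. By~\eqref{speed}, its quadratic variation grows at rate at least $1$ while $y_i>0$. It\^o's formula then shows that
\[
V_i(t)=1+z\phi(T-t,y_i(t)),\qquad t<T,
\]
has drift at most $z\,r_\xi(B_i)(T-t)^{-1/2}$. Also $V_i\ge1$, and $[V_i,V_j]$ is non-increasing for $i\ne j$ by~\eqref{neg}. Consequently
\[
\exp\Big\{-z\|\xi\|_*\int_0^t(T-s)^{-1/2}ds\Big\}\prod_jV_j(t)
\]
is a non-negative supermartingale on $[0,T)$. The same is true if one factor $V_i$ is replaced by the supermartingale $y_i(t)+(T-t)r_\xi(B_i)$.

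We have $\prod_jV_j(0)\le\exp\{z\,r_g(S^c)/\sqrt T\}$, and $V_j(t)\to1+z$ as $t\uparrow T$ if $y_j(T)>0$. Let $m$ be the number of indices $j$ with $y_j(T)>0$. Fatou's lemma yields
\[
\E(1+z)^m\le e^{z\beta_T},\qquad
\E\big[y_i(T)(1+z)^{m-1}\big]\le\big(r_g(B_i)+Tr_\xi(B_i)\big)e^{z\beta_T}.
\]
Sum the second inequality over $i$. Along the dyadic partitions of $S^c$ the number $m$ increases to $n_T^S$, and \eqref{N1} and~\eqref{N2} follow by monotone convergence. Letting $z\to0$ in~\eqref{N1} gives the last assertion.
\end{proof}

\section{Tightness results}\label{sec_tight}

\begin{proposition}\label{prop_compact}
Let $g_k\to g$ and $\xi_k\to\xi$ in $\Li$. Assume that the measures $r_{g_k}+r_{\xi_k}$ have bounded masses and are tight on $(0,1)$. Let $X^k$ be a weak solution with data $(g_k,\xi_k)$. Then $(X^k)$ is tight in $C([0,\infty),\Li)$, and every limit point is a weak solution with data $(g,\xi)$.
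\end{proposition}

\begin{proof}
\emph{Tightness.} Fix $T,\eps>0$. The mean $(X_t^k,1)$ is a Brownian motion. By Lemma~\ref{lem_gaps}~(b) there are $c<\infty$ and $\eta_j\downarrow0$ such that, for each $k$, with probability at least $1-\eps$ the path of $X^k$ on $[0,T]$ stays in
\[
\big\{x\in\Li:\ |(x,1)|\le c,\ \|x\|_*\le c,\ r_x([\eta_j,1-\eta_j]^c)\le1/j\text{ for all }j\big\}.
\]
By Lemma~\ref{lem_proj}~(ii), this set lies within distance $1/j$ of a uniformly bounded family of monotone functions, for each $j$. So it is relatively compact by Helly's theorem. For $h\in L_2$, the drift and the quadratic variation rate of $(X^k,h)$ are bounded uniformly in $k$, so these real processes are tight. By Jakubowski's criterion~\cite[Theorem~3.1]{J86}, compact containment and tightness of all $(X^k,h)$ imply tightness of $(X^k)$.

\emph{Identification of the limit.} For rational $0<a<b<1$ let $h_{a,b}$ be the derivative of the tent function $\min(u-a,b-u)^+$. Let $\mathcal D$ be a countable dense $\Q$-linear subspace of $L_2$ containing $\xi$ and all $h_{a,b}$. The processes
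\[
Q_t^k(h,h')=\int_0^t(\pr_{X_s^k}h,h')ds,\qquad h,h'\in\mathcal D,
\]
are Lipschitz in $t$, uniformly in $k$. Passing to a subsequence and using Skorohod's representation, we may assume that $(X^k,Q^k)\to(X,Q)$ almost surely. Then $Q_t(h,h')=\int_0^t(P_sh,h')ds$ with self-adjoint operators $0\le P_s\le\mathrm{Id}$. The martingale identities pass to the limit, because the quadratic variations are bounded. Thus, for $h\in\mathcal D$,
\[
(X_t-g,h)-\int_0^t(\xi-P_s\xi,h)ds
\]
is a martingale with quadratic variation $Q(h,h)$ in the filtration of $(X,Q)$. By Proposition~\ref{prop_number}, \eqref{trace} and Fatou's lemma, $\E\int_0^tn(X_s)ds<\infty$ and $\E\|X_t\|^2<\infty$.

It remains to show that $P_s=\pr_{X_s}$ for almost every $s$. Lower semi-continuity in (K1) and Fatou's lemma give $P_s\ge\pr_{X_s}$. By the occupation time formula, for almost every $s$ the equality $(X_s,h_{a,b})=0$ implies $(P_sh_{a,b},h_{a,b})=0$. If $X_s\in\St$, the functions $h_{a,b}$ with $(a,b)\cap J(X_s)=\emptyset$ span a dense subspace of $\ker\pr_{X_s}$. Hence $P_s$ vanishes on this kernel, and $P_s\le\pr_{X_s}$. The martingale property extends from $\mathcal D$ to $L_2$ by continuity.
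\end{proof}

\section{Construction of CFWD}\label{sec_constr}

\subsection{Existence of weak solutions (proof of Theorem~\ref{thm_existence})}

Necessity is Lemma~\ref{lem_necessary}, and~\eqref{exp_moment} is~\eqref{N1} with $S=\emptyset$. For sufficiency, let $g_k$ and $\xi_k$ be the truncations of $g$ and $\xi$ at the levels $\pm k$. Solutions with data $(g_k,\xi_k)$ exist by (K2). Since $r_{g_k}+r_{\xi_k}\le r_g+r_\xi$, Proposition~\ref{prop_compact} applies. \qed

\subsection{Trajectories of particles (proof of Theorem~\ref{thm_particles})}

Let $g,\xi$ be bounded and let $X$ be a weak solution, which exists by (K2). Fix $T>0$. The measure $\kappa=\kappa_T$ is finite. The set function $Z$ of Lemma~\ref{lem_two} is monotone, countably subadditive and almost surely finite. We claim that, almost surely,
\begin{equation}\label{regulated}
\lim_{v\downarrow u}Z((u,v))=0\ \text{ for all }u\in[0,1),\qquad
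\lim_{v\uparrow u}Z((v,u))=0\ \text{ for all }u\in(0,1].
\end{equation}
By symmetry it suffices to prove the first statement.

Let $\mathcal A$ be the set of atoms of $\kappa$, and take finite sets $\mathcal A_k\uparrow\mathcal A$. By Lemma~\ref{lem_gaps}~(b), $Z(\mathcal A\setminus\mathcal A_k)\downarrow0$ almost surely. Hence $Z(\mathcal A\cap(u,v))\to0$ as $v\downarrow u$, simultaneously for all $u$.

Now let $\mathcal C=\mathcal A^c$. If $\kappa(\mathcal C)=0$, then $Z(\mathcal C)=0$ almost surely. Otherwise define the continuous function $\Phi(v)=\kappa(\mathcal C\cap(0,v])/\kappa(\mathcal C)$. For a dyadic interval $I=[j2^{-k},(j+1)2^{-k})\subset[0,1)$, put $\mathcal C_I=\mathcal C\cap\Phi^{-1}(I)$. Then $\kappa(\mathcal C_I)=2^{-k}\kappa(\mathcal C)$. Since $\sum_k2^k4^{-k}2^{k/2}<\infty$, Lemma~\ref{lem_two} and the Borel--Cantelli lemma show that, almost surely, for all large $k$,
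\begin{equation}\label{siblings}
Z(\mathcal C_I)\wedge Z(\mathcal C_{I'})\le2^{-k/4}
\end{equation}
whenever $I,I'$ are the two halves of a dyadic interval of length $2^{1-k}$. Also, almost surely $Z(\mathcal C\cap L)=0$ for each of the countably many maximal non-degenerate intervals $L$ on which $\Phi$ is constant.

Fix such an outcome and $u\in[0,1)$. If $\Phi$ is constant on a right neighbourhood of $u$, there is nothing to prove. Otherwise let $I_k$ be the dyadic interval of length $2^{-k}$ containing $\Phi(u)$, and let $I_k'=I_{k-1}\setminus I_k$. For each $k$ and all $v>u$ close enough to $u$,
\[
\mathcal C\cap(u,v)\subset\bigcup_{i>k}\mathcal C_{I_i'}\subset\mathcal C_{I_k}.
\]
If $Z(\mathcal C_{I_k})\to0$, we are done. If not, this sequence decreases to a positive limit. Then~\eqref{siblings} forces $Z(\mathcal C_{I_i'})\le2^{-i/4}$ for large $i$, and the middle set has $Z$-value at most $\sum_{i>k}2^{-i/4}$ for large $k$. This proves~\eqref{regulated}.

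Put $X(u,t)=X_t(u)$, with one-sided limits at $u=0$ and $u=1$. By Lemma~\ref{lem_proj}~(ii) and Lemma~\ref{lem_gaps}~(c), almost surely $X(v,\cdot)$ is continuous for all rational $v\in(0,1)$. By~\eqref{regulated}, uniformly in $t\le T$, we have $X(v,t)\to X(u,t)$ as $v\downarrow u$ and $X(v,t)\to X(u-,t)$ as $v\uparrow u$. So all the trajectories $X(u,\cdot)$ are continuous, and $u\mapsto X(u,\cdot)$ belongs to $D([0,1],C[0,T])$. Since $T$ is arbitrary, (K3) completes the proof. \qed

\section{Uniqueness in law}\label{sec_uniq}

Throughout this section $\|\xi\|_*<\infty$. In Sections~\ref{sub_res} and~\ref{sub_short} we fix $A>2$, $\lambda>0$, and a bounded continuous function $F$ on $\Li$ such that
\[
|F(x)|\le A^{n(x)},\qquad x\in\St .
\]

\subsection{The resolvent of the coalescing system}\label{sub_res}

We define $U:\St\to\R$ by induction on the number of jumps. For $y\in K_S^\circ$, let $Y$ be a standard Brownian motion in $H_S$ started at $y$, and let $\tau$ be its exit time from $K_S^\circ$. Set
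\[
U(y)=\E\Big[\int_0^\tau e^{-\lambda t}F(Y_t)dt+e^{-\lambda\tau}U(Y_\tau)\Big].
\]
If $S=\emptyset$, then $\tau=\infty$ and the last term is omitted. Otherwise $\tau<\infty$ and $n(Y_\tau)<|S|$. By induction, $U$ is Borel and $|U|\le\|F\|_\infty/\lambda$.

The strong Markov property has the following consequence. Let $\sigma'\le\sigma$ be finite stopping times. Suppose that a continuous process $Y$ is a Brownian motion in $H_S$ on $[\sigma',\sigma]$ and stays in $K_S^\circ$ on $[\sigma',\sigma)$. Then
\begin{equation}\label{dynkin}
e^{-\lambda\sigma'}U(Y_{\sigma'})=\E\Big[\int_{\sigma'}^\sigma e^{-\lambda t}F(Y_t)dt+e^{-\lambda\sigma}U(Y_\sigma)\,\Big|\,\F_{\sigma'}\Big].
\end{equation}
Put
\[
N_k=\frac{2\sqrt2\,A}{A-2}\,\frac{A^k}{\sqrt\lambda},\qquad\text{so that}\qquad N_k=2N_{k-1}+2\sqrt{2/\lambda}\,A^k .
\]

\begin{proposition}\label{prop_key}
For every finite $S$ and every $y\in K_S$,
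\begin{align}
|U(y)-U(\pi_{S\setminus\{q\}}y)|&\le N_{|S|}\,r_y(q),&& q\in S,\label{one_gap}\\
|U(y)-U(\pi_{S'}y)|&\le2N_{|S|}\,r_y(S\setminus S'),&& S'\subset S.\label{many_gaps}
\end{align}
\end{proposition}

\begin{proof}
We prove~\eqref{one_gap} by induction on $k=|S|$. Write $y'=\pi_{S\setminus\{q\}}y$.

First let $y\in K_S\setminus K_S^\circ$. We claim that
\begin{equation}\label{boundary}
|U(y)-U(y')|\le2N_{k-1}\,r_y(q).
\end{equation}
If $r_y(q)=0$, then $y'=y$. This is the only possibility when $k=1$. Otherwise $r_y(p)=0$ for some $p\in S\setminus\{q\}$. Let
\[
y''=\pi_{S\setminus\{p,q\}}y=\pi_{S\setminus\{p,q\}}y'.
\]
Since $y\in K_{S\setminus\{p\}}$ and $y'\in K_{S\setminus\{q\}}$, the induction hypothesis gives
\[
|U(y)-U(y'')|\le N_{k-1}r_y(q),\qquad |U(y')-U(y'')|\le N_{k-1}r_{y'}(p).
\]
By Lemma~\ref{lem_proj}~(i), $r_{y'}(p)\le r_y(p)+r_y(q)=r_y(q)$. This proves~\eqref{boundary}.

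Now let $y\in K_S^\circ$, and let $Y$ and $\tau$ be as in the definition of $U$. The process $Y'=\pi_{S\setminus\{q\}}Y$ is a Brownian motion in $H_{S\setminus\{q\}}$. By Lemma~\ref{lem_proj}~(i), it stays in $K_{S\setminus\{q\}}^\circ$ before $\tau$. Apply~\eqref{dynkin} to $Y$ and to $Y'$ on $[0,\tau]$, and use~\eqref{boundary} at the point $Y_\tau$. This gives
\[
|U(y)-U(y')|\le2A^k\,\E\int_0^\tau e^{-\lambda t}dt+2N_{k-1}\,\E\,r_{Y_\tau}(q).
\]
By Lemma~\ref{lem_proj}~(iii), $r_{Y_t}(q)$ is a real Brownian motion with variance rate at least $1$. It is positive before $\tau$. Therefore $\E\,r_{Y_\tau}(q)\le r_y(q)$ and
\[
\E\int_0^\tau e^{-\lambda t}dt\le\lambda^{-1}\big(1-e^{-\sqrt{2\lambda}\,r_y(q)}\big)\le\sqrt{2/\lambda}\;r_y(q).
\]
The recursion for $N_k$ now gives~\eqref{one_gap}.

For~\eqref{many_gaps}, remove the points of $S\setminus S'$ one at a time. By Lemma~\ref{lem_proj}~(i), the total weight of the points still to be removed never exceeds $r_y(S\setminus S')$. Finally, $N_k+N_{k-1}+\dots+N_1\le2N_k$.
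\end{proof}

\begin{lemma}\label{lem_normal}
The function $U$ is continuous on each $K_S^\circ$. For $x\in K_S^\circ$ and $q\notin S$, the limit
\[
\Psi_x(q)=\lim_{y\to x,\ y\in K_{S\cup\{q\}}^\circ}\frac{U(y)-U(\pi_Sy)}{r_y(q)}
\]
exists, and $|\Psi_x(q)|\le N_{|S|+1}$.
\end{lemma}

\begin{proof}
Continuity follows from~\eqref{dynkin} and Lemma~\ref{lem_reg}~(i). Take a ball in $H_{S\cup\{q\}}$ centred at $x$, so small that all jumps at points of $S$ are positive on its closure. Apply~\eqref{dynkin} to a Brownian motion $Y$ in $H_{S\cup\{q\}}$ and to $\pi_SY$, up to the exit of $Y$ from the half of the ball where $r_y(q)>0$. Subtracting the two identities shows that Lemma~\ref{lem_reg}~(ii) applies with $v=U-U\circ\pi_S$, $f=F-F\circ\pi_S$ and $\ell(y)=r_y(q)$. The bound follows from~\eqref{one_gap}.
\end{proof}

We set $\Psi_x(q)=0$ for $q\in J(x)$. The function $(x,q)\mapsto\Psi_x(q)$ is Borel, since the limit may be taken along $y=x+k^{-1}\I_{[q,1]}$. Define
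\begin{equation}\label{G}
G(x)=r_\xi(\Psi_x),\qquad\text{so that}\qquad |G(x)|\le\frac{2\sqrt2\,A^2\|\xi\|_*}{(A-2)\sqrt\lambda}\,A^{n(x)},\quad x\in\St .
\end{equation}

\subsection{Short-time behaviour of weak solutions}\label{sub_short}

The function $U$ is defined only on $\St$, so we cannot apply It\^o's formula to $U(X_t)$. The next two lemmas replace it.

Let $X$ be a weak solution. By~\eqref{exp_moment}, $X_t\in\St$ almost surely for each $t>0$. For a jump point $q$ of $g$, put $\tau_q=\inf\{t:r_t(q)=0\}$. By Lemma~\ref{lem_gaps}~(c), $r_t(q)$ is continuous. So $\tau_q$ is a positive stopping time, and $r_{\tau_q}(q)=0$ if $\tau_q<\infty$.

If all points of a finite set $S$ are jump points of $X_t$, then $\pr_{X_t}h=h$ and $(\xi-\pr_{X_t}\xi,h)=0$ for $h\in H_S$. By L\'evy's theorem and Lemma~\ref{lem_proj}~(i), we obtain:
\begin{equation}\label{free}
\text{before time }\min_{q\in S}\tau_q,\ \ \pi_SX\text{ is a Brownian motion in }H_S\text{ and stays in }K_S^\circ .
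\end{equation}

\begin{lemma}\label{lem_dom}
Let $0<\eps\le1$, and let $S$ be a finite set of jump points of $g$ with $r_g(S^c)\le\eps$. Then
\[
|\E U(X_\eps)-U(\pi_Sg)|\le C(|S|+1)A^{|S|}\eps,
\]
where $C$ depends only on $A$, $\lambda$, $\|F\|_\infty$ and $\|\xi\|_*$.
\end{lemma}

\begin{proof}
Let $k=|S|$, $b=(1+\|\xi\|_*)\eps$, $S_t=\{q\in S:\tau_q>t\}$ and $R_t=r_t(S_t^c)$. For every stopping time $\sigma\le\eps$,
\[
R_\sigma=r_\sigma(S^c)+\sum_{q\in S}\big(r_\sigma(q)-r_{\sigma\wedge\tau_q}(q)\big).
\]
Optional stopping in Lemma~\ref{lem_gaps}~(c) therefore gives $\E R_\sigma\le b$. By~\eqref{many_gaps} and Lemma~\ref{lem_proj}~(i), whenever $S_t\subset S'\subset S$,
\begin{equation}\label{jump_cost}
|U(\pi_{S'}X_t)-U(\pi_{S_t}X_t)|\le2N_kR_t .
\end{equation}

Put $\sigma_0=0$ and $\sigma_{j+1}=\eps\wedge\min\{\tau_q:q\in S_{\sigma_j}\}$, where $\min\emptyset=\infty$. Then $\sigma_{k+1}=\eps$. By~\eqref{free}, identity~\eqref{dynkin} applies to $\pi_{S_{\sigma_j}}X$ on $[\sigma_j,\sigma_{j+1}]$, separately for each of the finitely many values of $S_{\sigma_j}$. At time $\sigma_{j+1}$ we replace $S_{\sigma_j}$ by $S_{\sigma_{j+1}}$, using~\eqref{jump_cost}. Summing over $j$ gives
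\[
\big|U(\pi_Sg)-e^{-\lambda\eps}\,\E U(\pi_{S_\eps}X_\eps)\big|\le\eps\|F\|_\infty+2(k+1)N_kb .
\]
Dropping the factor $e^{-\lambda\eps}$ costs at most $\eps\|F\|_\infty$. Replacing $S_\eps$ by $S$ costs at most $2N_kb$, again by~\eqref{jump_cost}.

Finally, \eqref{many_gaps} for the set $S\cup J(X_\eps)$ gives
\begin{equation}\label{new_gaps}
|U(X_\eps)-U(\pi_SX_\eps)|\le2N_kA^{n_\eps^S}r_\eps(S^c).
\end{equation}
Here $\beta_\eps\le1+2\|\xi\|_*$. By~\eqref{N2} with $z=A-1$, the expectation of the right-hand side is at most $2AN_kb\,e^{(A-1)(1+2\|\xi\|_*)}$.
\end{proof}

\begin{lemma}\label{lem_gen}
For every $x\in\St$ and every weak solution $X$ started at $x$,
\[
\lim_{\eps\downarrow0}\frac{U(x)-e^{-\lambda\eps}\,\E U(X_\eps)}{\eps}=F(x)-G(x).
\]
\end{lemma}

\begin{proof}
Let $S=J(x)$. Then $r_x(S^c)=0$, and $\beta_t=2\sqrt t\,\|\xi\|_*$ in Proposition~\ref{prop_number}. Constants in this proof may depend on $x$.

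\emph{Step 1: localisation.} By~\eqref{N1}, $\E n(X_s)^2$ is bounded for $s\le1$. The Burkholder--Davis--Gundy inequality in $L_2$ gives
\begin{equation}\label{fourth}
\E\sup_{t\le\eps}\|X_t-x\|^4\le C\eps^4+C\,\E\Big(\int_0^\eps(n(X_s)+1)ds\Big)^2\le C\eps^2 .
\end{equation}
Let $q\in S$, and let $I\subset(0,1)$ be an open interval with $I\cap S=\{q\}$. The map $y\mapsto r_y(I)$ is lower semi-continuous on $\Li$, so $r_y(I)>r_x(q)/2$ for $y$ near $x$. Hence, if $X_{\tau_q}$ is near $x$, then $r_{\tau_q}(I\setminus\{q\})>r_x(q)/2$. By~\eqref{fourth} and Lemma~\ref{lem_gaps}~(b),
\[
\varlimsup_{\eps\downarrow0}\eps^{-1}\p\{\tau_q\le\eps\}\le2r_\xi(I\setminus\{q\})/r_x(q).
\]
Shrinking $I$ to $q$ shows that $\p\{\tau_q\le\eps\}=o(\eps)$. Thus, for each fixed $\delta>0$, the event
\[
\Omega_\eps=\{\tau_q>\eps\text{ for all }q\in S\}\cap\{\|X_\eps-x\|<\delta\}
\]
satisfies $\p(\Omega_\eps^c)=o(\eps)$. Now use~\eqref{free} and~\eqref{dynkin} up to time $\eps\wedge\min_q\tau_q$. Since $U$ is bounded and $F$ is bounded and continuous,
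\begin{equation}\label{tangential}
U(x)=\eps F(x)+e^{-\lambda\eps}\,\E U(\pi_SX_\eps)+o(\eps).
\end{equation}

\emph{Step 2: linearisation in the new gaps.} We show that $\E|\Delta|=o(\eps)$, where
\[
\Delta=U(X_\eps)-U(\pi_SX_\eps)-r_\eps(\Psi_x).
\]
By~\eqref{new_gaps}, $|\Delta|\le CA^{n_\eps^S}r_\eps(S^c)$. In particular, $\Delta=0$ if $n_\eps^S=0$.

Take $z=\eps^{-1/2}$, with $\eps$ so small that $z\ge A$. For $j\ge2$ we have $A^j\le A^2\sqrt\eps\,(1+z)^{j-1}$. Since $z\beta_\eps=2\|\xi\|_*$, estimate~\eqref{N2} gives
\[
\E\big[|\Delta|;\ n_\eps^S\ge2\big]=O(\eps^{3/2}).
\]
If $n_\eps^S=1$, then $r_\eps(S^c)\le\|X_\eps\|$ by Lemma~\ref{lem_proj}~(ii). So, by~\eqref{fourth},
\[
\E\big[|\Delta|;\ \{n_\eps^S=1\}\setminus\Omega_\eps\big]\le C(\|x\|+1)\p(\Omega_\eps^c)+C\,\E\|X_\eps-x\|^4=o(\eps).
\]
For the remaining event, put $\omega_\delta=0$ on $S$, and for $q\notin S$ let
\[
\omega_\delta(q)=\sup\Big\{\Big|\frac{U(y)-U(\pi_Sy)}{r_y(q)}-\Psi_x(q)\Big|:\ y\in K_{S\cup\{q\}}^\circ,\ \|y-x\|<\delta\Big\}.
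\]
By the continuity in Lemma~\ref{lem_normal}, the supremum may be restricted to $y$ with rational values, so $\omega_\delta$ is Borel. It is at most $2N_{|S|+1}$ and tends to zero pointwise as $\delta\to0$. On $\{n_\eps^S=1\}\cap\Omega_\eps$ we have $|\Delta|\le r_\eps(\omega_\delta)$, and $\E\,r_\eps(\omega_\delta)\le\eps\,r_\xi(\omega_\delta)$ by Lemma~\ref{lem_gaps}~(a). Altogether,
\[
\varlimsup_{\eps\downarrow0}\eps^{-1}\E|\Delta|\le r_\xi(\omega_\delta),
\]
and the right-hand side tends to zero as $\delta\to0$ by dominated convergence.

\emph{Step 3: the linear term.} Since $\Psi_x$ vanishes on $S$, Lemma~\ref{lem_gaps}~(c) gives
\[
\E\,r_\eps(\Psi_x)=\eps G(x)-\E\int_0^\eps\gamma_s(w\Psi_x)ds .
\]
For $X_s\in\St$, the measure $\gamma_s$ is carried by $J(X_s)$, and $\gamma_s(w)\le\|\xi\|_*$ by Lemma~\ref{lem_proj}~(i). Hence $\E|\gamma_s(w\Psi_x)|\le C\,\p\{n_s^S\ge1\}\le C\sqrt s$. Together with Step~2, this yields
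\[
\E U(X_\eps)=\E U(\pi_SX_\eps)+\eps G(x)+o(\eps).
\]
Combining this with~\eqref{tangential} proves the lemma.
\end{proof}

\subsection{Comparison of solutions (proof of Theorem~\ref{thm_uniqueness})}

We use the standard conditioning property of martingale problems~\cite[Chapter~6]{SV}. For a weak solution $X$ and fixed $t$, the regular conditional law of $X_{t+\cdot}$ given $(X_s)_{s\le t}$ is almost surely the law of a weak solution started at $X_t$. Indeed, it suffices to check countably many martingale identities, and $\E\sup_{s\le T}\|X_s\|^2<\infty$ by Doob's inequality.

\medskip
\emph{One-dimensional distributions.} Let $g$ satisfy~\eqref{decay}. Then $\|g\|_*<\infty$, so a solution exists. Fix $2<A<A_1<1/\theta$, and let $\alpha=\log A_1/\log(1/\theta)<1$. For each $t\in(0,1]$, condition~\eqref{decay} provides a finite set $S(t)$ of jump points of $g$ with
\begin{equation}\label{St}
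r_g(S(t)^c)\le t,\qquad A_1^{|S(t)|}\le Ct^{-\alpha}.
\end{equation}
Let $X$ be any solution started at $g$. By~\eqref{N1} with $S=S(t)$, we have $\E A_1^{n(X_t)}\le Ct^{-\alpha}$ for $t\le1$. By~\eqref{exp_moment}, $\E A_1^{n(X_t)}\le e^{C\sqrt t}$ for $t\ge1$. So for each $\lambda>0$ the measure
\[
\mu=\int_0^\infty e^{-\lambda t}\,\p\{X_t\in\cdot\,\}\,dt
\]
is carried by $\St$ and satisfies $\mu(A_1^n)<\infty$.

Let $F$, $U$, $G$ be as in Section~\ref{sub_res}. For $t>0$, conditioning and Lemma~\ref{lem_gen} give, along $\eps=1/j\to0$,
\[
\eps^{-1}\E\big[U(X_t)-e^{-\lambda\eps}U(X_{t+\eps})\,\big|\,X_s,\ s\le t\big]\to(F-G)(X_t)\quad\text{a.s.}
\]
By Lemma~\ref{lem_dom} with $S=J(X_t)$, the left-hand side is bounded in absolute value by $CA_1^{n(X_t)}$. Multiply by $e^{-\lambda t}$, take expectations and integrate over $t$. The integrals on the left telescope, and dominated convergence yields
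\begin{equation}\label{resolvent}
\mu(F-G)=\lim_{\eps=1/j\to0}\frac1\eps\int_0^\eps e^{-\lambda t}\,\E U(X_t)dt .
\end{equation}

Let $X'$ be a second solution started at $g$, with corresponding measure $\mu'$. By Lemma~\ref{lem_dom} and~\eqref{St}, both $\E U(X_t)$ and $\E U(X_t')$ are within $Ct^{1-\alpha}$ of $U(\pi_{S(t)}g)$. So the right-hand side of~\eqref{resolvent} is the same for both solutions, and $\nu=\mu-\mu'$ satisfies $\nu(F)=\nu(G)$. By~\eqref{G}, there is $\lambda_0$, depending only on $A$ and $\|\xi\|_*$, such that for $\lambda>\lambda_0$
\begin{equation}\label{contraction}
|\nu(F)|\le\tfrac12|\nu|(A^n).
\end{equation}
This holds for every bounded continuous $F$ with $|F|\le A^n$.

Since $A^n$ is lower semi-continuous, it is the increasing limit of bounded continuous functions $F_k\ge0$. Take $F=fF_k$ in~\eqref{contraction}, and then the supremum over continuous $f$ with $|f|\le1$. This gives $|\nu|(F_k)\le\frac12|\nu|(A^n)$. Letting $k\to\infty$, we obtain $|\nu|(A^n)\le\frac12|\nu|(A^n)<\infty$. Thus $\nu=0$ for all $\lambda>\lambda_0$. By uniqueness of Laplace transforms and continuity of paths, $X_t$ and $X_t'$ have the same law for every $t$.

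\medskip
\emph{Parts (i) and (iii).} Every $x\in\St$ satisfies~\eqref{decay}. So the law $p_s(x,\cdot)$ at time $s$ is the same for all solutions started at $x$. By Proposition~\ref{prop_compact}, it is weakly continuous in $x$ on each uniformly bounded subset of $\St$, and hence Borel in $x$. For an arbitrary solution $X$ and $t>0$ we have $X_t\in\St$ almost surely. So the conditional law of $X_{t+s}$ given the past up to time $t$ is $p_s(X_t,\cdot)$. This proves (iii). It also shows that the one-dimensional distributions of a solution determine its law, which proves~(i).

\medskip
\emph{Part (ii).} Fix $p\in(2,\infty)$. For $g\in L_p^\uparrow$, monotonicity gives $|g(u)|\le\|g\|_{L_p}(u\wedge(1-u))^{-1/p}$. Summing over dyadic intervals, we get
\[
\|g\|_*\le C_p\|g\|_{L_p},\qquad r_g([\eta,1-\eta]^c)\le C_p\|g\|_{L_p}\,\eta^{1/2-1/p}.
\]
So solutions exist for every $g\in L_p^\uparrow$, and Proposition~\ref{prop_compact} applies to every convergent sequence in $L_p^\uparrow$.

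Fix a metric for weak convergence of laws on $C([0,\infty),\Li)$. Let $d(g)$ be the diameter of the set of laws of solutions started at $g$. By Proposition~\ref{prop_compact}, $d$ is upper semi-continuous on $L_p^\uparrow$. Hence $O_k=\{d<1/k\}$ is open. By (i), it contains the dense set $\St$. Baire's theorem shows that $\bigcap_kO_k\subset\mathcal U_\xi$ is a dense $G_\delta$ subset of $L_p^\uparrow$.

The continuous functions in $O_k$ form a set that is open in the uniform metric. To see that it is dense, let $g$ be continuous and non-decreasing, and choose $x\in\St$ with $\|x-g\|_\infty<\eta$. The jumps of $x$ are at most $2\eta$. Replacing them by steep linear pieces produces continuous non-decreasing functions that are within $3\eta$ of $g$ uniformly and arbitrarily close to $x$ in $L_p$. They eventually belong to $O_k$. Baire's theorem applies again. \qed

\appendix
\section{Appendix}

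\subsection{Projections onto step functions}

Let $e_q=\I_{[q,1]}-(1-q)$ for $q\in(0,1)$.

\begin{lemma}\label{lem_proj}
Let $x\in\Li$, and let $S\subset(0,1)$ be finite.
\begin{enumerate}
\item[(i)] $\pi_Sx\in K_S$, and $r_x(S')\le r_{\pi_Sx}(S')\le r_x(S')+r_x(S^c)$ for every $S'\subset S$. In particular, $\|\pi_Sx\|_*\le\|x\|_*$.
\item[(ii)] $x(u)=(x,1)+\int e_q(u)\rho_x(dq)$ for $u\in(0,1)$, and $\|e_q\|=w(q)$. If $x\in\St$, then $\sum_qr_x(q)^2\le\|x\|^2$, and so $\|x\|_*\le\sqrt{n(x)}\,\|x\|$.
\item[(iii)] For $q\in S$, the linear functional $y\mapsto r_y(q)=w(q)(y(q)-y(q-))$ on $H_S$ has norm at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\in S$, let $\ell_q$ be the piecewise linear function with nodes $S\cup\{0,1\}$ that equals $1$ at $q$ and $0$ at the other nodes. The jump of $\pi_Sx$ at $q$ is the difference of the averages of $x$ over the two adjacent intervals, which equals $\rho_x(\ell_q)\ge0$. Thus $r_{\pi_Sx}(S')$ is the $\rho_x$-integral of $\sum_{q\in S'}w(q)\ell_q$. This function equals $w\I_{S'}$ on $S$. Elsewhere it lies between $0$ and $w$, because $w$ is concave. This proves (i).

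The representation in (ii) follows from Fubini's theorem. For $p\le q$ we have $(e_p,e_q)=p(1-q)\ge0$, and all $e_q$ are orthogonal to constants. Expanding $\|x\|^2$ gives the rest of (ii). For (iii), evaluate the functional at the unit vector $e_q/w(q)$.
\end{proof}

\subsection{Regularity near a flat boundary}

Let $H$ be a Euclidean space, $\lambda>0$, and let $Y$ be a Brownian motion in $H$. For a bounded open set $O$ with exit time $\sigma$, and bounded Borel functions $f,v$ on $\overline O$, consider the identity
\begin{equation}\label{mean}
v(y)=\E_y\Big[\int_0^\sigma e^{-\lambda t}f(Y_t)dt+e^{-\lambda\sigma}v(Y_\sigma)\Big],\qquad y\in O.
\end{equation}

\begin{lemma}\label{lem_reg}
Let $B$ be an open ball with centre $x$.
\begin{enumerate}
\item[(i)] If~\eqref{mean} holds with $O=B$, then $v\in C^1(B)$.
\item[(ii)] Let $\ell\ne0$ be a linear functional with $\ell(x)=0$. Suppose that~\eqref{mean} holds with $O=B\cap\{\ell>0\}$ and that $v=0$ on $\overline B\cap\{\ell=0\}$. Then $v(y)/\ell(y)$ has a finite limit as $y\to x$ in $O$.
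\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v_0$ be the convolution of $f\I_B$ with the $\lambda$-resolvent kernel of Brownian motion. This kernel and its gradient are integrable, so $v_0\in C^1(H)$. By the strong Markov property, $v-v_0$ satisfies~\eqref{mean} with $f=0$. It is therefore a bounded solution of $\frac12\Delta\,\cdot=\lambda\,\cdot$ in $B$, and so it is smooth there.

(ii) Set $f=0$ on $\{\ell=0\}$, and extend $f$ and $v$ to $\overline B$ as odd functions under reflection in this hyperplane. The right-hand side of~\eqref{mean}, formed with the exit time from $B$, defines an odd function $\hat v$ on $B$. It is $C^1$ by the argument in (i), and it vanishes on the hyperplane. By the strong Markov property at the exit time from $O$, we have $\hat v=v$ in $O$. So the limit exists and is a multiple of the normal derivative of $\hat v$ at $x$.
\end{proof}

\end{document}
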